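\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bra}{\left\langle}
\newcommand{\ket}{\right\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sA}{{\mathsf A}}

\begin{document}
\begin{frontmatter}

\title{The range of validity of linear response theory in
two-component lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local detailed balance implies the Green-Kubo relation and the reciprocity
relation when the driving force $E$ tends to zero at a fixed system size
$L$. We determine how large $L$ may be for one-dimensional lattice gases of
two types of hard rods that hop and exchange positions. For arbitrary
lengths, rate constants and densities, we prove the Green-Kubo relation
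with a remainder $O(E^2)$ that is uniform in $L$, provided that $|E|L$ is
below a constant. This range is optimal. For a solvable family, we
calculate the conductivities in the limit $E\to0$, $|E|L\to\infty$, which
includes taking the thermodynamic limit first. On an explicit open set of
densities they differ from the Green-Kubo values and violate reciprocity.
In one mixture of dimers and hexamers, the two cross coefficients are $1/4$
and $4/15$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}

When weak forces act on a mixture, each force produces a flow of every
component. Linear response theory makes two statements about the resulting
matrix of conductivities. It is given by equilibrium current fluctuations
\cite{Green,Kubo}, and it is symmetric \cite{Onsager}. These are the
{\it Green-Kubo relation} and the {\it reciprocity relation}.

For stochastic lattice gases, both relations follow from the local detailed
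balance condition \cite{KLS,Spohn,LS}. Hayashi and Sasa \cite{HS} obtained
them from a single identity for the probabilities of histories, treating
reciprocity in a gas with two types of particles. Their proof expands the
current in the force $E$ at a fixed size $L$, and it does not control the
dependence of the remainder on $L$. The conductivity of a material,
however, refers to a large sample in a small but nonzero field. It
corresponds to the opposite order of limits.

Later work has treated forces of order $1/L$. For one-component gases with
a mixing condition, Bertini, Faggionato and Gabrielli \cite{BFG} extended
the hydrodynamic limit of Varadhan and Yau \cite{VY} to this regime. They
showed that a uniform force does not change the large deviation function
of the density. Quantitative hydrodynamic limits have been obtained for
non-gradient exclusion processes \cite{FGW}. These results do not describe
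the steady current when $|E|L\to\infty$.

Driven systems with several components are known to form large structures.
Simulations and mean-field theory show a blockage of oppositely charged
particles that cannot pass each other \cite{SHZ}. Particles with random
rates and a frozen order form platoons \cite{Evans}. The ABC model
separates into phases at any nonzero bias \cite{EKKM}, with a transition at
a bias of order $1/L$ \cite{CDE}, but its cyclic bias is not the work of
forces acting on the particles. Closest to our study is the condensation in
the model of Arndt, Heinzel and Rittenberg \cite{AHR2}, which was analyzed
exactly by Rajewsky, Sasamoto and Speer \cite{RSS}. Some moves of that
model have no reverse, so it has no equilibrium state to expand around. We
know of no earlier proof that the two relations can fail in the
thermodynamic limit of an ergodic lattice gas with local detailed balance
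and rates bounded away from zero.

In this paper, we find the range of validity of the relations for mixtures
of two types of hard rods on a ring. First, we prove that the remainder in
the Green-Kubo relation is at most $C|E|^2$ whenever $|E|L\le\theta_0$,
with constants independent of the size and the densities. Neither a
gradient condition nor a known steady state is needed. Second, we prove
that $\theta_0$ cannot be replaced by any quantity that diverges as
$E\to0$. For a solvable family of mixtures, we calculate the conductivities
in the regime $|E|L\to\infty$ and identify the densities at which they
depart from the Green-Kubo values. There, reciprocity can fail too.

Section \ref{s:assmp} states the basic assumption, and Section
\ref{s:model} defines the model. The uniform Green-Kubo relation is proved
in Section \ref{s:gk}. Section \ref{s:tl} treats the thermodynamic limit
and the reciprocity relation. Section \ref{s:dis} discusses the mechanism
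of the failure and the limits of our results.

\section{Basic assumption}\label{s:assmp}

We consider particles of two types, $X$ and $Y$, on a ring of $L$ sites in
contact with a heat bath. Uniform forces $E=(E_X,E_Y)$ act on them, and the
dynamics is a continuous-time Markov process. The only interaction is
hard-core exclusion. Hence the work $w$ done by the forces in a transition
is released as heat. In units where the temperature is $1$, the local
detailed balance condition reads
\begin{equation}
\frac{\mbox{rate of a transition}}{\mbox{rate of its reverse}}=e^{w}.
\label{LDB}
\end{equation}

Let $R_a(t)$ be the total displacement of the particles of type $a$ up to
time $t$. The steady currents and their equilibrium fluctuations are
\begin{equation}
J_L(E)_a=\lim_{t\to\infty}\frac{\bra R_a(t)\ket_E}{Lt},\qquad
(B_L)_{ab}=\lim_{t\to\infty}\frac{\bra R_a(t)R_b(t)\ket_{E=0}}{2Lt},
\label{JB}
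\end{equation}
where $a,b\in\{X,Y\}$. In this notation, the Green-Kubo relation is
$J_L(E)=B_LE+O(|E|^2)$ at fixed $L$. Reciprocity follows because $B_L$ is
symmetric.

\section{Model}\label{s:model}

\subsection{One-dimensional lattice gas of rods}

A particle of type $a$ covers $\ell_a\ge1$ consecutive sites, and particles
do not overlap. We regard each empty site as a rod of a third type $O$,
with $\ell_O=1$ and $E_O=0$. There are $N_a\ge1$ rods of type $a$, so that
$L=\sum_a\ell_aN_a$. We write
\begin{equation}
n=N_X+N_Y+N_O,\qquad r_a=N_a/n .
\end{equation}

Two touching rods of different types can exchange positions. In the
exchange $ab\to ba$, the left rod moves by $\ell_b$ and the right rod by
$-\ell_a$. The work and the rate are
\begin{equation}
w_{ab}=E_a\ell_b-E_b\ell_a,\qquad g_{ab}=\gamma_{ab}\,\varphi(w_{ab}).
\label{rates}
\end{equation}
The constants $\gamma_{ab}=\gamma_{ba}>0$ are arbitrary. The function
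$\varphi$ is positive and locally Lipschitz, with $\varphi(0)=1$ and
$\varphi(w)=e^w\varphi(-w)$. Thus (\ref{LDB}) holds. The Metropolis, heat
bath and exponential rules are all allowed. An exchange with $O$ is a hop
by one site, and $\ell_X=\ell_Y=1$ gives point particles. Exclusion
processes of rods that exchange positions were studied in Ref.~\cite{AB}.

\subsection{Reduced description}

Number the places in the cyclic sequence of rods by $i\in{\mathbb Z}_n$,
and call them {\it slots}. Let $\eta_i$ be the type in slot $i$, and let
$\eta^{ik}$ be the configuration with slots $i$ and $k$ exchanged. The
sequence $\eta$ is itself a Markov process, in which neighbors $ab$ are
exchanged at rate $g_{ab}$. We set $g_{aa}=0$. This process is irreducible.
Its stationary distribution $\mu$ is therefore unique, positive and
rotation invariant. From now on, $\bra\ \ket$ denotes the steady state
average. At $E=0$, $\mu$ is uniform.

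A {\it cyclic triple} $(a,b,c)$ is a cyclic permutation of $(X,Y,O)$. We
label the pair $ab$ of a cyclic triple by the missing type $c$:
\begin{equation}
w_c=w_{ab},\quad \gamma_c=\gamma_{ab},\quad
g_c^+=\tfrac12(g_{ab}+g_{ba}),\quad g_c^-=g_{ab}-g_{ba}.
\end{equation}
Let $S_c(t)$ be the number of exchanges $ab\to ba$ up to time $t$, minus
the number of reverse exchanges. Put $j_c=j_{ab}=-j_{ba}=\bra
S_c(t)\ket/(nt)$. If $w'_c$ is the work associated with any force vector
$E'$, then
\begin{equation}
E'\cdot R(t)=\sum_cw'_cS_c(t),\qquad
E'\cdot J_L(E)=\frac nL\sum_cw'_cj_c .
\label{work}
\end{equation}

We use two combinatorial facts. Let $n_{ab}(\eta)$ count the slots $i$ with
$(\eta_i,\eta_{i+1})=(a,b)$. Each run of equal types has two ends, so
\begin{equation}
W(\eta)\equiv n_{XY}-n_{YX}=n_{YO}-n_{OY}=n_{OX}-n_{XO}.
\label{W}
\end{equation}
Next, let $\Gamma(\eta)$ count the triples of slots that carry $X,Y,O$ in
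this cyclic order. This quantity is familiar from the long-range
Hamiltonian of the ABC model \cite{EKKM}. For a cyclic triple, the exchange
$ab\to ba$ lowers $\Gamma$ by $N_c$. Hence
\begin{equation}
\sum_cN_cS_c(t)=\Gamma(\eta(0))-\Gamma(\eta(t)).
\label{Gamma}
\end{equation}

\section{Green-Kubo relation}\label{s:gk}

In this section $|E|\le1$. All constants, including those in $O(\cdot)$,
depend only on the lengths $\ell_a$, the constants $\gamma_{ab}$ and the
function $\varphi$.

\subsection{Main claim}

{\bf Claim 1.} {\it There are constants $\theta_0>0$ and $C<\infty$ such
that, for all $N_X,N_Y,N_O\ge1$,
\begin{equation}
|J_L(E)-B_LE|\le C|E|^2\qquad\mbox{whenever}\quad |E|L\le\theta_0 .
\label{claim1}
\end{equation}}

\vskip3mm
{\it Proof:}
We first express the current exactly in terms of the pair probabilities
$p_c=\bra n_{ab}+n_{ba}\ket/(2n)$. We have
$nj_c=\bra g_{ab}n_{ab}-g_{ba}n_{ba}\ket$, and (\ref{Gamma}) gives
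$\sum_cr_cj_c=0$. Together with (\ref{W}), these yield the key identity
\begin{equation}
j_c=g_c^-p_c+g_c^+\frac{\bra W\ket}{n},\qquad
\frac{\bra W\ket}{n}=-\frac{\sum_cr_cg_c^-p_c}{\sum_cr_cg_c^+}.
\label{key}
\end{equation}
The equilibrium value of $p_c$ is $p_c^0=r_ar_b\,n/(n-1)$. Note that
$N_cp_c^0$ does not depend on $c$. Define
\begin{equation}
\alpha=\frac{\sum_c\gamma_cw_c}{\sum_c\gamma_cN_c},\quad
\tau_c=\alpha N_c,\quad \tilde w_c=w_c-\tau_c,\quad
\Delta=\max_c|p_c-p_c^0| .
\label{alpha}
\end{equation}
Then $\alpha=O(|E|/n)$ and $\sum_c\gamma_c\tilde w_c=0$. Substituting
$g_c^+=\gamma_c+O(|E|)$ and $g_c^-=\gamma_cw_c+O(|E|^2)$ into (\ref{key}),
we find
\begin{equation}
j_c=\gamma_cp_c^0\tilde w_c+O(|E|^2+|E|\Delta).
\label{jlin}
\end{equation}

Now consider $\sum_c\tilde w_cS_c(t)$ under the equilibrium dynamics. Its
drift is $W\sum_c\gamma_c\tilde w_c=0$. It is therefore a martingale, with
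variance $2nt\sum_c\gamma_cp_c^0\tilde w_c^2$. By (\ref{work}) and
(\ref{Gamma}), it differs from $E\cdot R(t)$ by a quantity bounded in $t$.
This determines $E\cdot B_LE$, and polarization gives
\begin{equation}
E'\cdot B_LE=\frac nL\sum_c\gamma_cp_c^0\tilde w'_c\tilde w_c
=\frac nL\sum_cw'_c\,\gamma_cp_c^0\tilde w_c .
\label{B}
\end{equation}
The second equality uses $\sum_cN_cp_c^0\gamma_c\tilde w_c=0$. Comparing
(\ref{work}), (\ref{jlin}) and (\ref{B}), we obtain
\begin{equation}
|J_L(E)-B_LE|\le C|E|\,(|E|+\Delta)
\label{reduce}
\end{equation}
for every $L$. Since $n\le L$, the claim follows from the estimate
\begin{equation}
\Delta\le C|E|\qquad\mbox{for}\quad\theta\equiv|E|n\le\theta_0,
\label{pair}
\end{equation}
which is proved in the next subsection.

\subsection{Steady state distribution}

We compare $\mu$ with the weight $\nu(\eta)=e^{-\alpha\Gamma(\eta)}$. The
first step below is a stationary version of the relative entropy inequality
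\cite{Yau}. The summation by parts in the last step follows an idea of Jara
and Menezes \cite{JM}.

Assume $\theta\le1$. We have
$\nu(\eta^{i,i+1})=\nu(\eta)e^{\tau(\eta_i,\eta_{i+1})}$, where
$\tau(a,b)=-\tau(b,a)=\tau_c$ for cyclic triples and $\tau(a,a)=0$. Put
$h=\sqrt{\mu/\nu}$ and
\begin{equation}
\cD=\sum_\eta\nu(\eta)\,[h(\eta^{01})-h(\eta)]^2,\qquad U=1+n^3\cD .
\end{equation}
By rotation invariance, every bond gives the same value of $\cD$. Let
$\chi_i^a={\bf 1}(\eta_i=a)-r_a$. Let $\cF$ be the set of functions
$F=\sum_i\phi_i\chi_i^a$, with any type $a$ and any constants
$|\phi_i|\le1$. Define
\begin{equation}
V=\max_{F\in\cF}\bra F^2\ket,\qquad
G=\max_{i\ne k}\sum_\eta\Bigl(\sqrt{\mu(\eta^{ik})}-\sqrt{\mu(\eta)}\Bigr)^2
\le2 .
\end{equation}

\vskip3mm
{\it Step 1: a bound on $\cD$.}
Stationarity and rotation invariance give
$\bra g_{\eta_0\eta_1}\log x^2\ket=0$ for $x=h(\eta^{01})/h(\eta)$. We use
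$\log x^2\le x^2-1-(x-1)^2$, and change variables $\eta\to\eta^{01}$ in the
term with $x^2$. The result is
\begin{align}
C^{-1}\cD&\le\bra g_{\eta_1\eta_0}e^{\tau(\eta_0,\eta_1)}
-g_{\eta_0\eta_1}\ket\nonumber\\
&=-\sum_c\xi_c\left[\frac{\bra W\ket}{n}\cosh\frac{\tau_c}{2}
+2p_c\sinh\frac{\tau_c}{2}\right],
\label{ep}
\end{align}
where
\begin{equation}
\xi_c=g_{ab}e^{-\tau_c/2}-g_{ba}e^{\tau_c/2}=\gamma_c\tilde w_c+O(|E|^2).
\end{equation}
We have $\sum_c\xi_c\cosh(\tau_c/2)=O(|E|^2)$, and $\bra W\ket/n=O(|E|)$ by
(\ref{key}). So (\ref{ep}) equals
$-\sum_c\gamma_c\tilde w_c\tau_cp_c+O(|E|^3)$. The sum vanishes at
$p_c=p_c^0$, because $\tau_cp_c^0$ does not depend on $c$. Therefore
\begin{equation}
n^3\cD\le C\theta^2(n\Delta+\theta).
\label{step1}
\end{equation}

\vskip3mm
{\it Step 2: distant exchanges.}
Let $0\le i<k<n$. The map $\eta\to\eta^{ik}$ is a product of fewer than
$2n$ neighboring exchanges. Each is a bijection and changes $\log\nu$ by
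$O(|E|)$, so $\nu$ changes by a bounded factor along the way. The Schwarz
inequality gives
\begin{equation}
\sum_\eta\nu(\eta^{ik})\,[h(\eta^{ik})-h(\eta)]^2\le Cn^2\cD .
\label{path}
\end{equation}
Suppose that $(\eta_i,\eta_k)=(a,b)$ with $(a,b,c)$ cyclic. Let $n'$ be the
number of slots strictly between $i$ and $k$, and let $n'_c$ of them have
type $c$. Adding the changes of $\Gamma$ along the path, we get
\begin{align}
\Gamma(\eta^{ik})-\Gamma(\eta)
&=-N_c(n'-n'_c)+(N_a+N_b)n'_c-N_c\nonumber\\
&=n\sum_{i<l<k}\chi_l^c-N_c .
\label{dGamma}
\end{align}
For $(\eta_i,\eta_k)=(b,a)$ the sign is reversed. Now write
\[
\sqrt{\mu(\eta^{ik})}-\sqrt{\mu(\eta)}
=\sqrt{\nu(\eta^{ik})}\,[h(\eta^{ik})-h(\eta)]
+\sqrt{\mu(\eta)}\left[\sqrt{\frac{\nu(\eta^{ik})}{\nu(\eta)}}-1\right].
\]
By (\ref{dGamma}), the last bracket is bounded in absolute value by
$C|E|(1+\sum_c|\sum_{i<l<k}\chi^c_l|)$. With (\ref{path}), this gives
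\begin{equation}
G\le C\left[n^2\cD+|E|^2(1+V)\right].
\label{step2}
\end{equation}

\vskip3mm
{\it Step 3: averaging.}
Let $\psi$ be a function of two types with $|\psi|\le1$, and put
$\bar\psi=\sum_{a,b}r_ar_b\psi(a,b)$. We show that, for $F\in\cF$,
\begin{equation}
\left|\bra F\,[\psi(\eta_i,\eta_{i+1})-\bar\psi]\ket\right|\le CK,
\qquad K=1+\sqrt{GV}.
\label{avg}
\end{equation}
For any function $\Phi$, the Schwarz inequality gives
\[
\left|\bra\Phi(\eta^{lk})-\Phi(\eta)\ket\right|
\le\sqrt G\left(\bra\Phi(\eta)^2\ket^{1/2}
+\bra\Phi(\eta^{lk})^2\ket^{1/2}\right).
\]
An exchange changes $F$ by at most $2$. Hence, for $k\ne i$, exchanging
slots $i+1$ and $k$ shows that $\bra F\psi(\eta_i,\eta_{i+1})\ket$ and
$\bra F\psi(\eta_i,\eta_k)\ket$ differ by at most $CK$. We average over all
$n$ values of $k$. The value $k=i$ contributes an error of at most $2$,
since $|F|\le n$. This replaces $\psi$ by $\sum_br_b\psi(\eta_i,b)$.
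Exchanging slots $i$ and $k$ and averaging once more proves (\ref{avg}).

Applying (\ref{avg}) to each term of
$\bra F^2\ket=\sum_i\phi_i\bra F\chi_i^a\ket$ gives $V\le CnK$, and hence
$V\le C(n+n^2G)$. By (\ref{step2}), $V\le CnU+C\theta^2V$. For small
$\theta_0$ the last term can be absorbed, and we obtain
\begin{equation}
V\le CnU,\qquad G\le CU/n,\qquad K\le CU .
\label{step3}
\end{equation}

\vskip3mm
{\it Step 4: pair probabilities.}
Fix $a\ne b$ and put $\cC(l)=\bra\chi_0^a\chi_l^b\ket$. Since
$\sum_l\chi_l^b=0$ and $\cC(0)=-r_ar_b$, we have
$\sum_{l=1}^{n-1}\cC(l)=r_ar_b$. Summation by parts and rotation invariance
then give
\begin{equation}
\frac{\bra n_{ab}\ket}{n}-\frac{n\,r_ar_b}{n-1}
=\cC(1)-\frac1{n-1}\sum_{l=1}^{n-1}\cC(l)=\bra\Phi\ket,
\end{equation}
where
\[
\Phi=F\,(\chi_0^b-\chi_1^b),\qquad
F=\sum_{l=1}^{n-2}\frac{n-1-l}{n-1}\,\chi^a_{-l}\in\cF .
\]
The function $F$ does not involve slots $0$ and $1$. So $\Phi$ is odd under
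$\eta\to\eta^{01}$, and
\begin{equation}
2\bra\Phi\ket=\sum_\eta\Phi(\eta)\nu(\eta^{01})
[h(\eta)^2-h(\eta^{01})^2]
+\bra\Phi\,(1-e^{\tau(\eta_0,\eta_1)})\ket .
\end{equation}
The first term is $O(\sqrt{\cD V})$ by the Schwarz inequality. The second
is $-\bra F\psi\ket+O(n|E|^2)$, with
$\psi=\tau(\eta_0,\eta_1)(\chi_0^b-\chi_1^b)=O(|E|)$. Here
$\bar\psi=2r_b\sum_{b'}r_{b'}\tau(b,b')=0$, because $\tau_c$ is
proportional to $r_c$. Thus (\ref{avg}) and (\ref{step3}) yield
\begin{equation}
\Delta\le C\left(\sqrt{n\cD U}+|E|U\right).
\label{step4}
\end{equation}

We can now close the estimates. Since $n^3\cD\le U$ and $\theta\le1$,
(\ref{step4}) implies $n\Delta\le CU$. Then (\ref{step1}) gives
$U-1\le C\theta^2U$, so $U\le2$ for small $\theta_0$. Using (\ref{step1})
again, we find $n\cD\le C|E|^2$. Substitution into (\ref{step4}) proves
(\ref{pair}), and with it Claim 1.

\section{Green-Kubo relation in the thermodynamic limit}\label{s:tl}

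\subsection{Solvable lattice gas}

For any lengths $\ell_X$ and $\ell_Y$, we choose
\begin{equation}
\gamma_{XY}=\gamma_{YO}=1,\qquad
\gamma_{XO}=\kappa\equiv\frac{\ell_Y}{\ell_X+1},\qquad
\varphi(w)=\frac{w}{1-e^{-w}} .
\label{solv}
\end{equation}
This function satisfies the conditions of Section \ref{s:model}, and it
gives $g_c^-=\gamma_cw_c$ exactly. We consider the two linearly independent
directions
\begin{equation}
u=(1,\kappa),\qquad v=(\ell_X-1,\kappa\ell_X).
\end{equation}
For $\epsilon>0$, the works (\ref{rates}) are
\begin{equation}
(w_{XY},w_{YO},w_{XO})=
\begin{cases}
\epsilon\,(\kappa,\kappa,1)&\mbox{for }E=\epsilon u,\\
\epsilon\,(-\kappa,\kappa\ell_X,\ell_X-1)&\mbox{for }E=\epsilon v .
\end{cases}
\label{works}
\end{equation}
The results are expressed in terms of
\begin{gather}
m_0=\frac{r_Xr_O}{r_X+r_O+\kappa r_Y},\qquad
\delta=r_Y\max\left\{0,\ (\kappa-1)m_0-\frac{r_Y}4\right\},
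\label{delta}\\
z=\bigl(r_X+r_O+\ell_Yr_Y,\ -(\ell_X-1)r_Y\bigr).
\end{gather}

\subsection{Main claim}

Take any sequence of systems with $L\to\infty$ in which $r_X$, $r_Y$ and
$r_O$ converge to positive limits. In statements about limits, $r_a$,
$m_0$, $\delta$ and $z$ denote the limiting values. We write
$\bar\ell=\sum_a\ell_ar_a=\lim L/n$ and $B=\lim B_L$. The latter limit
exists by (\ref{B}).

\vskip3mm
{\bf Claim 2.} {\it For the rates (\ref{solv}), the following hold.

(i) $J_L(\epsilon v)=\epsilon B_Lv$ for all $\epsilon$ and $L$.

(ii) If $\epsilon\to0$ and $\epsilon L\to\infty$, in any manner, then
\begin{equation}
\frac{J_L(\epsilon u)}{\epsilon}\ \longrightarrow\
Bu-\frac{\kappa\delta}{\bar\ell}\,z .
\label{claim2}
\end{equation}

(iii) If $\delta=0$, then (\ref{claim2}) holds whenever $\epsilon\to0$ and
$L\to\infty$, with no condition on $\epsilon L$.}

\vskip3mm
In particular,
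\begin{equation}
\lim_{\epsilon\to0}\limsup_{L\to\infty}
\left|\frac{J_L(\epsilon u)}{\epsilon}-Bu
+\frac{\kappa\delta}{\bar\ell}z\right|=0,
\label{iter}
\end{equation}
since otherwise a diagonal sequence would contradict (ii). So, in the
direction $u$, the Green-Kubo relation holds in the thermodynamic limit if
and only if $\delta=0$. It fails precisely when
\begin{equation}
\ell_Y>\ell_X+1\qquad\mbox{and}\qquad
4(\kappa-1)r_Xr_O>r_Y\,[1+(\kappa-1)r_Y].
\label{region}
\end{equation}
The shortest such rods are monomers and trimers.

\vskip3mm
{\it Proof:}
For $E=\epsilon v$, (\ref{works}) gives $\sum_cg_c^-=0$ and $\alpha=0$.
Under the uniform distribution, the net flow of probability out of $\eta$
is proportional to $W(\eta)\sum_cg_c^-=0$. Hence $\mu$ is uniform. Then
(\ref{key}) gives $j_c=\gamma_cp_c^0w_c$, and (i) follows from (\ref{B}).

For $E=\epsilon u$, put $q=e^{-\epsilon}$. The rates are
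\begin{gather*}
g_{XY}=g_{YO}=\frac{\kappa\epsilon}{1-q^\kappa},\qquad
g_{YX}=g_{OY}=q^\kappa g_{XY},\\
g_{XO}=\frac{\kappa\epsilon}{1-q},\qquad g_{OX}=q\,g_{XO}.
\end{gather*}
A process with these rates has a steady state of matrix product form. The
algebra and the representation below are due to Arndt, Heinzel and
Rittenberg (Section 3.2 of Ref.~\cite{AHR1}; type $B^{(1)}$ in
Ref.~\cite{IPR}). They extend the solution for second class particles
\cite{DJLS}. We include the short verification.

On a Hilbert space with orthonormal basis $|i\rangle$, $i\ge0$, define
\begin{equation}
\sd|i\rangle=\sqrt{1-q^i}\,|i-1\rangle,\qquad \se=\sd^\dagger,\qquad
\sA|i\rangle=q^{\kappa i}|i\rangle .
\end{equation}
These satisfy $\sd\se-q\,\se\sd=1-q$, $\sd\sA=q^\kappa\sA\sd$ and
$\sA\se=q^\kappa\se\sA$. Put $M_X=1+\sd$, $M_Y=\sA$ and $M_O=1+\se$. With
$(\pi_X,\pi_Y,\pi_O)=(1,0,-1)$, it follows that
\begin{equation}
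g_{ab}M_aM_b-g_{ba}M_bM_a=\kappa\epsilon\,(\pi_aM_b-\pi_bM_a).
\label{alg}
\end{equation}
The weight $\Tr M_{\eta_0}\cdots M_{\eta_{n-1}}$ is positive, and it is
finite because $\sA$ is of trace class. By (\ref{alg}), its net flow
through the bond $(i,i+1)$ is
$\kappa\epsilon(\pi_{\eta_i}P_i-\pi_{\eta_{i+1}}P_{i+1})$, where $P_i$ is
the trace with the $i$-th factor deleted. Since $\pi_Y=0$, no factor $\sA$
is ever deleted. These terms cancel around the ring, so the weight is
proportional to $\mu$.

Let $Z$ be the sum of the weights, and let $Z_a$ be the same sum with $N_a$
reduced by one. By (\ref{alg}) and the cyclicity of the trace,
\begin{equation}
j_{ab}=\frac{\kappa\epsilon}{n-1}\,
\frac{\pi_aN_bZ_a-\pi_bN_aZ_b}{Z},
\label{jZ}
\end{equation}
where terms containing $\pi_Y$ are omitted. We now expand $1+\sd$ and
$1+\se$. Only words with equally many letters $\sd$ and $\se$ have a
nonzero trace. Therefore
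\begin{equation}
Z=\sum_kZ(k),\qquad
Z(k)=\frac{n!}{(N_X-k)!\,(N_O-k)!\,(N_Y+2k)!}\,\Omega_k,
\label{Zk}
\end{equation}
where $\Omega_k$ is the sum of the traces of all words made of $k$ letters
$\sd$, $k$ letters $\se$ and $N_Y$ letters $\sA$. Put
\begin{equation}
m=\sum_k\frac kn\,\frac{Z(k)}Z .
\end{equation}
Then (\ref{Zk}) gives $Z_X/Z=r_X-m$ and $Z_O/Z=r_O-m$. With
$\Lambda=\kappa\epsilon n/(n-1)$, (\ref{jZ}) becomes
\begin{gather}
j_{XY}=\Lambda r_Y(r_X-m),\qquad j_{YO}=\Lambda r_Y(r_O-m),\nonumber\\
j_{XO}=\Lambda\,[2r_Xr_O-(r_X+r_O)m].
\label{jm}
\end{gather}
The Green-Kubo currents $\gamma_cp_c^0\tilde w_c$ in (\ref{B}) are given by
the same formulas with $m_0$ in place of $m$, as one checks from
(\ref{alpha}) and (\ref{works}). The two components of $J_L$ are
$(n/L)(\ell_Yj_{XY}+j_{XO})$ and $(n/L)(j_{YO}-\ell_Xj_{XY})$. We thus have
the exact relation
\begin{equation}
\frac{J_L(\epsilon u)}{\epsilon}
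=B_Lu-\frac{\kappa n^2}{L(n-1)}\,(m-m_0)\,z .
\label{exact}
\end{equation}

In the next subsection, we prove that
\begin{equation}
m\longrightarrow m_0+\delta
\label{mlim}
\end{equation}
when $\epsilon\to0$ and $\epsilon n\to\infty$. This gives (ii). If
$\delta=0$, that proof requires only that $\epsilon\to0$ with $\epsilon n$
bounded away from zero. The remaining range of $\epsilon n$ is covered by
Claim 1, which gives (iii).

\subsection{Steady state distribution}\label{s:asym}

We determine the value of $x=k/n$ that dominates (\ref{Zk}). Write $y=r_Y$.
Set $x_{\rm c}=y/[4(\kappa-1)]$ if $\kappa>1$, and $x_{\rm c}=\infty$
otherwise. For given $x$, define
\begin{equation}
\bar x=\min\{x,x_{\rm c}\},\qquad s=\sqrt{\frac{\bar x}{\bar x+\kappa y}},
\end{equation}
and
\begin{align}
\omega(x)={}&(2\bar x+y)\log(2\bar x+y)-2\bar x\log\bar x-y\log y\nonumber\\
&+\bar x\log s^2+\kappa y\log(1-s^2)+(x-\bar x)\log4 .
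\label{omega}
\end{align}
The exponential growth rate of $Z(k)$ will be bounded by
\begin{align}
\Psi(x)=\omega(x)&-(r_X-x)\log(r_X-x)-(r_O-x)\log(r_O-x)\nonumber\\
&-(y+2x)\log(y+2x),
\end{align}
where $0\le x\le\min\{r_X,r_O\}$.

\vskip3mm
{\it Step 1: the maximum of $\Psi$.}
Differentiation gives
\begin{equation}
e^{\Psi'(x)}=
\begin{cases}
\dfrac{(r_X-x)(r_O-x)}{x(x+\kappa y)}&\mbox{for }x\le x_{\rm c},\\[3mm]
\dfrac{4(r_X-x)(r_O-x)}{(y+2x)^2}&\mbox{for }x\ge x_{\rm c}.
\end{cases}
\end{equation}
The two expressions agree at $x_{\rm c}$. So $e^{\Psi'}$ is continuous and
decreases strictly from $\infty$ to $0$, and $\Psi$ has a unique maximum at
an interior point $x^*$. The first expression equals $1$ at $x=m_0$. Hence
$x^*=m_0$ if $m_0\le x_{\rm c}$. Otherwise $x^*>x_{\rm c}$, and the second
expression gives $x^*=r_Xr_O-y^2/4$. Since $r_Xr_O=m_0[1+(\kappa-1)y]$, in
both cases
\begin{equation}
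x^*=m_0+\delta .
\end{equation}

\vskip3mm
{\it Step 2: an upper bound on every term.}
Let $\zeta>0$. All matrix elements are nonnegative, and the trace is
cyclic. Therefore
\begin{equation}
\zeta^{2k}\Omega_k\le\frac{N_Y+2k}{N_Y}
\Tr\left[\sA\,(\zeta\sd+\zeta\se+\sA)^{N_Y+2k-1}\right].
\end{equation}
The norm of the symmetric matrix $\zeta\sd+\zeta\se+\sA$ is at most the
supremum of its row sums. With $t=\sqrt{1-q^{i+1}}$, the sum in row $i$ is
at most $2\zeta t+q^{-\kappa}(1-t^2)^\kappa$. So the norm is at most
$q^{-\kappa}\lambda$, where
\begin{equation}
\lambda=\max_{0\le t\le1}f(t)\ge1,\qquad f(t)=2\zeta t+(1-t^2)^\kappa .
\end{equation}
Since $\Tr\sA=1/(1-q^\kappa)$, we obtain
\begin{equation}
\Omega_k\le\frac{n\,q^{-\kappa n}}{1-q^\kappa}\,
\lambda^{N_Y}\left(\frac\lambda\zeta\right)^{2k}.
\label{upper}
\end{equation}
The prefactor is $e^{o(n)}$ if $\epsilon\to0$ and $\epsilon n$ is bounded
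away from zero.

For $k\ge1$, choose $\zeta=\kappa s(1-s^2)^{\kappa-1}$. Then
\[
f'(t)=2\kappa\left[s(1-s^2)^{\kappa-1}-t(1-t^2)^{\kappa-1}\right].
\]
If $\kappa\le1$, the function $t(1-t^2)^{\kappa-1}$ is increasing, so $f$
is maximal at $t=s$. If $\kappa>1$, this function increases up to
$t=(2\kappa-1)^{-1/2}$ and then decreases. Moreover, $\bar x\le x_{\rm c}$
means $s\le1/(2\kappa-1)$. So the maximum of $f$ is at $t=s$ or at $t=1$,
and
\begin{equation}
f(s)-f(1)=(1-s)(1-s^2)^{\kappa-1}[1-(2\kappa-1)s]\ge0 ,
\end{equation}
with equality when $\bar x=x_{\rm c}$. In every case $\lambda=f(s)$, that
is,
\begin{equation}
\lambda=(1-s^2)^\kappa\,\frac{y+2\bar x}{y},\qquad
\frac\lambda\zeta=\frac{s\,(y+2\bar x)}{\bar x}.
\end{equation}
When $\bar x=x_{\rm c}$, we also have $\lambda=f(1)=2\zeta$. It follows
that $y\log\lambda+2x\log(\lambda/\zeta)=\omega(x)$. For $k=0$, we simply
use $\Omega_0\le\Tr\sA$ and $\omega(0)=0$. By Stirling's formula,
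\begin{equation}
Z(k)\le e^{n\Psi(k/n)+o(n)}\qquad\mbox{uniformly in }k .
\label{upper2}
\end{equation}

\vskip3mm
{\it Step 3: a lower bound on the sum.}
Here $\bar x$ and $s\in(0,1)$ are evaluated at $x=x^*$. Fix a large integer
$I$. Put $H=\lceil I/\epsilon\rceil$ if $\delta>0$, and $H=0$ if
$\delta=0$. We keep only the words of the form
\begin{equation}
\sd^H\,{\mathsf U}\,\se^H\,{\mathsf V},
\label{words}
\end{equation}
defined as follows. The word ${\mathsf V}$ consists of
$\lfloor N_Y/I\rfloor$ blocks, followed by the remaining letters $\sA$.
Each block is an arbitrary arrangement of $I$ letters $\sA$,
$\lfloor I\bar x/y\rfloor$ letters $\sd$, and equally many letters $\se$.
The word ${\mathsf U}$ consists of $\lfloor n(x^*-\bar x)/I\rfloor$ blocks,
each an arbitrary arrangement of $I$ letters $\sd$ and $I$ letters $\se$.
It is empty if $\delta=0$.

In both cases $H=o(n)$. This is the only place where $\epsilon n\to\infty$
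is needed. The words (\ref{words}) have a common value of $k$, with
$k/n=x^*+O(1/I)+o(1)$. This value occurs in (\ref{Zk}) for large $I$,
because $x^*$ is an interior point. By Stirling's formula, the logarithm of
the number of words, divided by $n$, is
\begin{multline}
(2\bar x+y)\log(2\bar x+y)-2\bar x\log\bar x-y\log y\\
+(x^*-\bar x)\log4+O(I^{-1}\log I)+o(1).
\label{count}
\end{multline}

We bound each trace from below by its diagonal element at the level
$i_0=\lceil-\epsilon^{-1}\log(1-s^2)\rceil$, for which $q^{i_0}\to1-s^2$.
The letters act from right to left.
\begin{itemize}
\item Within ${\mathsf V}$, the level stays within $O(I)$ of $i_0$. Each
$\sd$ or $\se$ contributes a factor $s+o(1)$, and each $\sA$ contributes
$(1-s^2)^\kappa+o(1)$.
\item The strings $\se^H$ and $\sd^H$ together contribute at least
$s^{2H}=e^{-o(n)}$.
\item Within ${\mathsf U}$, the level is at least $H$ for small $\epsilon$.
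Each letter contributes at least $(1-e^{-I})^{1/2}$.
\end{itemize}
Combining these factors with (\ref{count}) and (\ref{omega}) gives
$n^{-1}\log\Omega_k\ge\omega(x^*)-O(I^{-1}\log I)-o(1)$. We insert this
into (\ref{Zk}), take the limit, and then let $I\to\infty$. The result is
\begin{equation}
\liminf\ n^{-1}\log Z\ge\Psi(x^*).
\label{lower}
\end{equation}

The function $\Psi$ is jointly continuous in $x$ and the fractions $r_a$.
Hence (\ref{upper2}), (\ref{lower}) and Step 1 show that the terms with
$k/n$ outside any neighborhood of $x^*$ form an exponentially small
fraction of $Z$. Thus $m\to x^*$. This proves (\ref{mlim}) and completes
the proof of Claim 2.

\vskip3mm
{\it Remark:}
Suppose that $\delta>0$. By (ii), there are positive constants $\theta_1$,
$\epsilon_1$ and $c_1$ such that, along the given sequence of systems,
\begin{equation}
|J_L(\epsilon u)-\epsilon B_Lu|\ge c_1\epsilon\qquad
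\mbox{for}\quad \epsilon\le\epsilon_1,\quad\epsilon L\ge\theta_1 .
\end{equation}
So the range in Claim 1 is optimal up to the value of $\theta_0$, even if
only a remainder $o(|E|)$ is required. By (\ref{reduce}), $\Delta$ stays
away from zero in this regime when $\epsilon$ is small. The
nearest-neighbor statistics of the large system therefore do not return to
their equilibrium values as the force is removed.

\subsection{Reciprocity relation}

Consider two fields $E_1$ and $E_2$ that couple to the particles through
the charges $u$ and $v$, so that $E=E_1u+E_2v$. The conjugate currents are
$J_1=u\cdot J_L$ and $J_2=v\cdot J_L$, since the power per site is
$E_1J_1+E_2J_2$. As in Ref.~\cite{HS}, let $\sigma_{ik}$ be the limit of
$J_k/E_i$ when only $E_i$ is applied. At fixed $L$, (\ref{B}) gives
$\sigma_{12}=\sigma_{21}=u\cdot B_Lv$.

Now take the thermodynamic limit first, in the sense of (\ref{iter}). Claim
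2 gives $\sigma_{21}=u\cdot Bv$ and $\sigma_{22}=v\cdot Bv$, while
\begin{align}
\sigma_{11}&=u\cdot Bu-\frac{\kappa\delta}{\bar\ell}\,
(r_X+r_O+2\kappa r_Y),\\
\sigma_{12}&=\sigma_{21}-\frac{\kappa\delta}{\bar\ell}\,
(\ell_X-1)(r_X+r_O+\kappa r_Y).
\label{nonrec}
\end{align}
Hence {\it reciprocity fails throughout the region (\ref{region}) whenever
$\ell_X\ge2$.} In that case, no symmetric matrix $\sigma$ satisfies
$J=\sigma E+o(|E|)$ in the thermodynamic limit.

For example, take $\ell_X=2$, $\ell_Y=6$ and
$(r_X,r_Y,r_O)=(2/5,1/5,2/5)$. Then $\kappa=2$, $u=(1,2)$, $v=(1,4)$,
$\bar\ell=12/5$, $m_0=2/15$ and $\delta=1/60$. The matrix $(\sigma_{ik})$
is
\begin{equation}
\begin{pmatrix}16/45&4/15\\4/15&4/5\end{pmatrix}
\qquad\mbox{or}\qquad
\begin{pmatrix}1/3&1/4\\4/15&4/5\end{pmatrix},
\end{equation}
according as $E\to0$ or $L\to\infty$ is taken first.

\section{Discussion}\label{s:dis}

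For mixtures of two types of rods, local detailed balance guarantees the
Green-Kubo and reciprocity relations up to a fixed value of the total
voltage $|E|L$. In general it does not guarantee them beyond that range. We
close with remarks on the origin of the failure and on what remains open.

\subsection{Origin of the failure}

The failure is not caused by a long time tail. The equilibrium fluctuation
$B_L$ is given by (\ref{B}), and it converges to a finite limit. Nor is it
caused by frozen configurations or vanishing rates.

The words (\ref{words}) suggest the following picture, which is not needed
for the proofs. They describe the coexistence of a region that contains all
the $Y$ rods with a region that contains none. The linear part of $\omega$
is a Maxwell construction between the two. Passing from one region to the
other takes a length of order $1/\epsilon$, which explains the role of
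$\epsilon L$. A similar coexistence underlies the condensation studied in
Refs.~\cite{AHR2,RSS}. There, the correlation length is believed to be
enormous but finite \cite{RSS}. We likewise make no claim of true phase
separation at fixed $\epsilon$.

The unequal lengths are what make this behavior compatible with local
detailed balance in the solvable family. For point particles, the work
satisfies $w_{XY}+w_{YO}=w_{XO}$, which forces $\kappa=1/2$. For rods,
$\kappa$ can exceed $1$.

\subsection{Extension of the results}

Claim 1 relies on the identity (\ref{key}), which is special to three types
of objects on a ring with hard-core interactions. It does not cover the
Ising interaction that Ref.~\cite{HS} allows at fixed $L$. Claim 2 concerns
the rates (\ref{solv}) and two directions of the force. We have not
determined the limiting current in other directions, or the critical value
of $|E|L$ at which the Green-Kubo relation first fails. Our results also
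leave open whether reciprocity can fail for two types of point particles
with positive exchange rates.

\end{document}
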